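\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\Box$\bigskip}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\scrJ}{\mathscr{J}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Rad}{\mathrm{Rad}}
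\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The Coarsest Quasi-Hereditary Order\\ on a Twisted Category Algebra\footnote{{\bf MR Subject Classification:} 16G10, 16E10, 20M25, 19A22. {\bf Keywords:} twisted category algebra, quasi-hereditary algebra, stratified algebra, double Burnside algebra, Brauer algebra.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A=k_\alpha\catC$ be a twisted category algebra of a finite category $\catC$ over a field $k$. Boltje and Danz proved that $A$ is quasi-hereditary with respect to an explicit partial order $\unlhd$, provided that $\catC$ is split and that the orders of its maximal subgroups are invertible in $k$. We replace $\unlhd$ by an explicit order $\preceq$ that is the coarsest possible. For orders coming from the $\scrJ$-classes of $\catC$, we also replace the two hypotheses by necessary and sufficient conditions. For split categories in arbitrary characteristic, $\preceq$ is the coarsest preorder that affords the natural stratification of $A$. In the presence of a suitable duality, $\preceq$ determines exactly which condensed algebras $\eps A\eps$ are quasi-hereditary. This gives a criterion for a double Burnside algebra in characteristic $0$ to be quasi-hereditary. The criterion holds for all groups with cyclic Sylow subgroups and, for every prime $p$, it fails for some $p$-group.
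\end{abstract}

\section{Introduction}

Let $\catC$ be a category with finitely many morphisms, let $k$ be a field, and let $\alpha$ be a $2$-cocycle of $\catC$ with values in $k^\times$. Linckelmann and Stolorz \cite{LS1} showed that the simple modules of the twisted category algebra $A=k_\alpha\catC$ are labelled by the set $\Lambda$ of simple modules of certain twisted group algebras $k_\alpha\Gamma_1,\ldots,k_\alpha\Gamma_n$. The groups $\Gamma_i$ are the maximal subgroups of $\catC$.

\medskip
Suppose for the moment that $\catC$ is split and that every $|\Gamma_i|$ is invertible in $k$. Then $A$ is quasi-hereditary. This is due to Putcha \cite{P} for complex algebras of regular monoids, and to Boltje and Danz \cite{BD2} and Linckelmann and Stolorz \cite{LS2} in general. The sufficient criterion in \cite{LS2} also covers some non-split categories, as does the theory of triangular categories \cite{SS}. In \cite[Theorem~4.3]{BD}, Boltje and Danz proved that the usual order on $\Lambda$ may be replaced by a coarser order $\unlhd$. This allowed them to recover, by idempotent condensation, Webb's theorem \cite{W} that biset functors form a highest weight category.

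\medskip
In Theorem~\ref{thm main} we sharpen both the hypotheses and the conclusion of \cite[Theorem~4.3]{BD}. First, for an arbitrary finite category, $A$ can have finite global dimension only if all $k_\alpha\Gamma_i$ are semisimple. Second, $A$ is quasi-hereditary with respect to the order given by a numbering of the regular $\scrJ$-classes if and only if, in addition, $\catC$ has a unique factorization property. This property involves neither $k$ nor $\alpha$, and it is weaker than being split. Third, we construct an order $\preceq$ whose refinements are precisely the orders that afford this quasi-hereditary structure. Finally, for split categories the construction works in every characteristic, with stratified algebras in place of quasi-hereditary ones.

It is known that every quasi-hereditary structure has a coarsest order. This is the {\it essential order} of Coulembier \cite{C}, see also Flores, Kimura and Rognerud \cite{FKR}, and it is defined in terms of decomposition numbers. The definition of $\preceq$ requires no knowledge of these numbers or of the simple $A$-modules. One only replaces the bimodules that define $\unlhd$ by the solution spaces of explicit linear equations. In Section~\ref{sec compare} we shall see that $\preceq$ can be any finite poset (with an isolated point added) while $\unlhd$ is a total order. We shall also see that the second statement above has no analogue for arbitrary orders on $\Lambda$: for non-split $\catC$, quasi-heredity is not determined by $\catC$ and the semisimplicity of the algebras $k_\alpha\Gamma_i$.

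\medskip
The purpose of $\unlhd$ in \cite{BD} was to give a sufficient condition for a condensed algebra $\eps A\eps$ to be quasi-hereditary. In Theorem~\ref{thm condense} we show that, for categories with a suitable duality, the same condition with $\preceq$ in place of $\unlhd$ is also necessary. In Section~\ref{sec burnside} we apply this to the double Burnside algebra $kB(G,G)$ in characteristic $0$. Rognerud \cite{R1,R2} proved that $kB(G,G)$ is quasi-hereditary if no simple biset functor indexed by a subquotient of $G$ vanishes at $G$, and that it has infinite global dimension for $G=\mathfrak{A}_5$. We obtain a necessary and sufficient criterion, and with it new families of both kinds. In particular, the global dimension can be infinite for nilpotent groups. In Section~\ref{sec brauer} we read off $\preceq$ for Brauer algebras from the work of Cox, De~Visscher and Martin \cite{CDM}.

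\section{Quasi-Hereditary and Stratified Algebras}

In this section $A$ is any finite-dimensional algebra over a field $k$. Modules are finite-dimensional, and they are left modules unless stated otherwise. We write $M^*$ for the $k$-dual of $M$. Let $D_\lambda$, $\lambda\in\Lambda$, be the simple $A$-modules, and let $P_\lambda$ be a projective cover of $D_\lambda$.

For a preorder $\le$ on $\Lambda$, we write $\lambda<\mu$ if $\lambda\le\mu$ holds and $\mu\le\lambda$ does not. A preorder $\le'$ {\it refines} $\le$ if $\lambda\le\mu$ implies $\lambda\le'\mu$. A subset $\Phi\subseteq\Lambda$ is {\it closed from above} if $\lambda\in\Phi$ and $\lambda\le\mu$ imply $\mu\in\Phi$.

\begin{definition}[Cline--Parshall--Scott \cite{CPS1,CPS2}]\label{defi strat}
The algebra $A$ is {\it standardly stratified} with respect to a preorder $\le$, with {\it standard modules} $E_\lambda$, if the following hold for all $\lambda\in\Lambda$:

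\smallskip
(i)\, every composition factor $D_\mu$ of $E_\lambda$ satisfies $\mu\le\lambda$;

\smallskip
(ii)\, there is an epimorphism $P_\lambda\to E_\lambda$ whose kernel is filtered by modules $E_\mu$ with $\lambda<\mu$.

\smallskip\noindent
If, moreover, $\le$ is a partial order and $[E_\lambda:D_\lambda]=1$ for all $\lambda$, then $A$ is {\it quasi-hereditary} with respect to $\le$.
\end{definition}

\begin{nothing}\label{noth facts}
{\bf Known facts.}\, In (a) and (b), let $A$ be quasi-hereditary with respect to $\le$.

\smallskip
(a)\, The global dimension of $A$ is finite. For $\Phi\subseteq\Lambda$, let $J_\Phi$ be the unique idempotent ideal that annihilates precisely the $D_\lambda$ with $\lambda\notin\Phi$. If $\Phi\subseteq\Psi$ are closed from above and the elements of $\Psi\smallsetminus\Phi$ are pairwise incomparable, then $J_\Psi/J_\Phi$ is a heredity ideal of $\bar A:=A/J_\Phi$. Hence, if $e$ is an idempotent generating this ideal, then $e\bar Ae$ is semisimple and the multiplication map $\bar Ae\otimes_{e\bar Ae}e\bar A\to\bar A$ is injective. See \cite{CPS1,DR}.

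\smallskip
(b)\, If $\eps\in A$ is an idempotent and $\{\lambda\mid\eps D_\lambda\ne0\}$ is closed from above, then $\eps A\eps$ is quasi-hereditary; see \cite[Proposition~2.6]{BD}.

\smallskip
(c)\, Let $A$ have finite global dimension. Then its Cartan matrix has determinant $\pm1$ (Eilenberg \cite{E}), and every nilpotent element of $A$ is a sum of commutators $ab-ba$ (Lenzing \cite{L}).
\end{nothing}

\section{Twisted Category Algebras}

From now on, $k$ is an arbitrary field and $\catC$ is an arbitrary finite category.

\begin{notation}\label{nota cat}
(a)\, Let $S$ be the set of morphisms of $\catC$, and let $\alpha$ be a $2$-cocycle of $\catC$ with values in $k^\times$. The algebra $A:=k_\alpha\catC$ has basis $S$, and $s\cdot t$ equals $\alpha(s,t)\,s\circ t$ if $s\circ t$ is defined and $0$ otherwise. If $e\in S$ is idempotent, then $e':=\alpha(e,e)^{-1}e$ is an idempotent of $A$. By the cocycle identity, it is a left identity on $e\circ S$ and a right identity on $S\circ e$. The category $\catC$ is {\it split} if $s\in s\circ S\circ s$ for all $s\in S$.

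\smallskip
(b)\, Morphisms $s$ and $t$ lie in the same {\it $\scrJ$-class} if $S\circ s\circ S=S\circ t\circ S$. A $\scrJ$-class is {\it regular} if it contains an idempotent; in a split category all classes are regular. We fix idempotents $e_1,\ldots,e_n$, one from each regular $\scrJ$-class, numbered in such a way that $e_i\in S\circ e_j\circ S$ implies $i\le j$. Set
$$S_{\le i}:=\bigcup_{j\le i}S\circ e_j\circ S,\qquad S_{<i}:=S_{\le i-1},\qquad J_i:=kS_{\le i}=\sum_{j\le i}Ae_j'A\,.$$
Then $0=J_0\subset J_1\subset\cdots\subset J_n=A$ is a chain of idempotent ideals.

\smallskip
(c)\, Let $\Gamma_i$ be the unit group of the monoid $e_i\circ S\circ e_i$, and let $A_i:=k_\alpha\Gamma_i\subseteq A$. Set
$$L_i:=(S\circ e_i)\smallsetminus S_{<i}\quad\text{and}\quad R_i:=(e_i\circ S)\smallsetminus S_{<i}\,.$$
We identify $kL_i$ with the $(A,A_i)$-bimodule $Ae_i'/J_{i-1}e_i'$, and $kR_i$ with the $(A_i,A)$-bimodule $e_i'A/e_i'J_{i-1}$.
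\end{notation}

\begin{nothing}\label{noth simples}
{\bf Simple modules.}\, Let $T_{(i,1)},\ldots,T_{(i,l_i)}$ be the simple $A_i$-modules, and let $\Lambda$ be the set of all pairs $\lambda=(i,r)$. We call $i$ the {\it level} of $\lambda$. By \cite[Theorem~1.2]{LS1}, the simple $A$-modules $D_\lambda$ are labelled by $\Lambda$ in such a way that, for $\lambda$ of level $i$, one has $e_i'D_\lambda\cong T_\lambda$, and $D_\lambda$ is annihilated by $J_{i-1}$ and by the non-units of $e_i\circ S\circ e_i$. Condensation gives $\End_A(D_\lambda)\cong\End_{A_i}(T_\lambda)$. The numbering defines a partial order $\le$ on $\Lambda$ by
$$(i,r)<(j,s)\;:\Leftrightarrow\; j<i\,.$$
\end{nothing}

\begin{definition}\label{defi UF}
We say that $\catC$ has {\it unique factorizations}, with respect to the chosen numbering, if the following hold for all $i$, all $l,l'\in L_i$ and all $r,r'\in R_i$:

\smallskip
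(i)\, $l\circ r\notin S_{<i}$;

\smallskip
(ii)\, if $l\circ r=l'\circ r'$, then $(l',r')=(l\circ\gamma,\gamma^{-1}\circ r)$ for some $\gamma\in\Gamma_i$.
\end{definition}

\begin{lemma}\label{lemma UF}
{\rm (a)}\, If $\catC$ has unique factorizations, then $(e_i\circ S\circ e_i)\smallsetminus S_{<i}=\Gamma_i$, and multiplication induces a bimodule isomorphism $kL_i\otimes_{A_i}kR_i\cong J_i/J_{i-1}$.

\smallskip
{\rm (b)}\, If $\catC$ is split, then it has unique factorizations for every numbering, and $kL_i$ and $kR_i$ are free $A_i$-modules.
\end{lemma}

\begin{proof}
We first show that $e_i$ is the only idempotent $f\in e_i\circ S\circ e_i$ outside $S_{<i}$. Such an $f$ lies in the $\scrJ$-class of some $e_j$ with $j\le i$, and $f\notin S_{<i}$ forces $j=i$. Thus $e_i=u\circ f\circ v$, where we may take $u,v\in e_i\circ S\circ e_i$. In a finite monoid every factor of the identity is a unit, so $f=e_i$.

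\smallskip
(a)\, If $x\in(e_i\circ S\circ e_i)\smallsetminus S_{<i}=L_i\cap R_i$, then by \ref{defi UF}(i) all powers of $x$ lie in this set. One of them is idempotent and hence equal to $e_i$, so $x\in\Gamma_i$. The other inclusion holds because $e_i\notin S_{<i}$. The multiplication map is surjective. Its domain is spanned by the elements $l\otimes r$, where $(l,r)$ runs through representatives of the $\Gamma_i$-orbits on $L_i\times R_i$. These are mapped to non-zero multiples of distinct basis elements.

\smallskip
(b)\, For $l\in L_i$, choose $u\in e_i\circ S$ with $l\circ u\circ l=l$. Then $u\circ l$ is an idempotent of $e_i\circ S\circ e_i$ outside $S_{<i}$, so $u\circ l=e_i$. Likewise, for $r\in R_i$ there is $v\in S\circ e_i$ with $r\circ v=e_i$. This gives \ref{defi UF}(i), and it shows that $\Gamma_i$ acts freely on $L_i$ and $R_i$. Suppose that $l\circ r=l'\circ r'$, and choose such elements $u'$ and $v'$ for $l'$ and $r'$. Then $(u'\circ l)\circ(r\circ v')=e_i$. So $\gamma:=r\circ v'$ is a unit with inverse $u'\circ l$, and $l'=l\circ\gamma$, $r'=\gamma^{-1}\circ r$.
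\end{proof}

\begin{remark}
Many non-split categories have unique factorizations. In an EI-category, for instance, the objects can be numbered so that $R_i=\Gamma_i$ up to isomorphisms of objects. Another example is a finite set of finite groups closed under quotients, with all homomorphisms as morphisms and numbered by increasing order. There $L_i$ consists of injections and $R_i$ of surjections. Definition~\ref{defi UF} is close to the generalized Reedy conditions studied by Shulman \cite{Sh}. For monomial quiver algebras, a combinatorial characterization of quasi-heredity is due to Green and Schroll \cite{GS}.
\end{remark}

The next lemma needs no hypothesis on $\catC$. Passing from an endomorphism $s$ to its unique idempotent power $s^\omega$ is a familiar device in the character theory of monoids, see \cite{St}.

\begin{lemma}\label{lemma trace}
Fix $i$. Define a linear form $\tau$ on $A$ as follows: $\tau(s):=\alpha(s,s^\omega)$ if $s\in S$ is an endomorphism such that $s\circ s^\omega=s^\omega$ and $s^\omega$ lies in the $\scrJ$-class of $e_i$, and $\tau(s):=0$ for all other $s\in S$. Then $\tau(ab)=\tau(ba)$ for all $a,b\in A$, and $\tau$ restricts to a symmetrizing form on $A_i$.
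\end{lemma}

\begin{proof}
Let $s,t\in S$, and set $x:=s\cdot t$ and $y:=t\cdot s$. We may suppose that $s\circ t$ and $t\circ s$ are endomorphisms, since otherwise $\tau(x)=0=\tau(y)$. Choose $N\ge1$ such that $(s\circ t)^N$ and $(t\circ s)^N$ are idempotent. Each of these is a factor of the square of the other, so they lie in the same $\scrJ$-class. We may suppose that it is the class of $e_i$.

The element $x^N\in A$ is a non-zero multiple of $(s\circ t)^\omega$. Hence $\tau(x)=z$ if $x^{N+1}=zx^N$ with $z\in k$, and $\tau(x)=0$ if there is no such $z$. The same holds for $y$. If $x^{N+1}=zx^N$, then $y^{N+2}=t\cdot x^{N+1}\cdot s=zy^{N+1}$, and so $y^{2N+1}=zy^{2N}$. As $y^{2N}$ is a non-zero multiple of $y^N$, we get $y^{N+1}=zy^N$. By symmetry, $\tau(x)=\tau(y)$.

Finally, for $\gamma\in\Gamma_i$ one has $\tau(\gamma)\ne0$ if and only if $\gamma=e_i$. So the form $(a,b)\mapsto\tau(ab)$ is non-degenerate on $A_i$.
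\end{proof}

\section{Main Theorem}

We keep the notation of \ref{nota cat} and \ref{noth simples}.

\begin{notation}
For $\lambda\in\Lambda$ of level $i$, let $Q_\lambda$ be a projective cover of the $A_i$-module $T_\lambda$, and set
$$\Delta_\lambda:=kL_i\otimes_{A_i}T_\lambda,\quad \hD_\lambda:=kL_i\otimes_{A_i}Q_\lambda,\quad \Delta'_\lambda:=T_\lambda^*\otimes_{A_i}kR_i,\quad \nabla_\lambda:=(\Delta'_\lambda)^*.$$
For an $A$-module $M$, we consider the $A_i$-module of {\it singular vectors}
$$\Sing_i(M):=\{x\in e_i'M\mid J_{i-1}x=0\}\,.$$
We use the same notation for the analogous subspace of a right $A$-module.
\end{notation}

\begin{definition}\label{defi order}
Let $\lambda$ and $\mu$ have levels $i$ and $j$. We write $\lambda\to\mu$ if one of the following holds:

\smallskip
(i)\, $j<i$, and $T_\lambda$ is a composition factor of $\Sing_i(\Delta_\mu)$ or $T_\lambda^*$ is a composition factor of $\Sing_i(\Delta'_\mu)$;

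\smallskip
(ii)\, $j=i$, and $T_\lambda$ and $T_\mu$ belong to the same block of $A_i$.

\smallskip\noindent
The transitive closure of $\to$ is a preorder on $\Lambda$, which we denote by $\preceq$. If all $A_i$ are semisimple, then (ii) just says $\lambda=\mu$. In that case $\preceq$ is a partial order, and $\le$ refines it.
\end{definition}

\begin{theorem}\label{thm main}
Let $k$ be a field, let $\catC$ be a finite category, and let $A=k_\alpha\catC$.

\smallskip
{\rm (a)}\, If $A$ has finite global dimension, in particular if $A$ is quasi-hereditary with respect to some order, then $A_1,\ldots,A_n$ are semisimple.

\smallskip
{\rm (b)}\, The algebra $A$ is quasi-hereditary with respect to $\le$ if and only if $\catC$ has unique factorizations and $A_1,\ldots,A_n$ are semisimple.

\smallskip
{\rm (c)}\, Suppose that the conditions in {\rm (b)} hold, and let $\le'$ be any partial order on $\Lambda$. Then $A$ is quasi-hereditary with respect to $\le'$, with standard modules $\Delta_\lambda$, if and only if $\le'$ refines $\preceq$.

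\smallskip
{\rm (d)}\, Suppose only that $\catC$ has unique factorizations and that all $kL_i$ and $kR_i$ are projective $A_i$-modules; this is the case whenever $\catC$ is split. Then $A$ is standardly stratified with respect to $\preceq$, with standard modules $\hD_\lambda$. Every preorder with this property refines $\preceq$.
\end{theorem}

We prepare the proof with two lemmas, in which the hypotheses of (d) are in force. These hypotheses and the relation $\to$ are invariant under passing to the opposite category. So each statement has a version for right modules, with $D_\lambda^*$, $T_\lambda^*$ and $\Delta'_\lambda$ in place of $D_\lambda$, $T_\lambda$ and $\Delta_\lambda$. The filtration in the first lemma is the one used in \cite{BD2,BD}.

\begin{lemma}\label{lemma standard}
Let $\lambda\in\Lambda$ have level $i$.

\smallskip
{\rm (a)}\, For every $A$-module $M$, one has $\Hom_A(\hD_\lambda,M)\ne0$ if and only if $T_\lambda$ is a composition factor of $\Sing_i(M)$.

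\smallskip
{\rm (b)}\, Both $\hD_\lambda$ and $\Delta_\lambda$ have head $D_\lambda$, and all composition factors of $\Rad(\Delta_\lambda)$ have level greater than $i$. Moreover, $\hD_\lambda$ has a filtration by modules $\Delta_\nu$ of level $i$, in which $\Delta_\nu$ occurs $[Q_\lambda:T_\nu]$ times.

\smallskip
{\rm (c)}\, There is an epimorphism $P_\lambda\to\hD_\lambda$ whose kernel is filtered by modules $\hD_\mu$ such that $\mu$ has level less than $i$ and $[\nabla_\mu:D_\lambda]\ne0$.
\end{lemma}

\begin{proof}
(a)\, We have $\Hom_A(kL_i,M)\cong\Sing_i(M)$, and therefore $\Hom_A(\hD_\lambda,M)\cong\Hom_{A_i}(Q_\lambda,\Sing_i(M))$.

\smallskip
(b)\, Let $\mu$ have level $j$. If $j>i$, then $e_i'D_\mu=0$. If $j<i$, then the elements of $D_\mu$ annihilated by $J_{i-1}$ form a proper submodule. In both cases $\Sing_i(D_\mu)=0$, whereas $\Sing_i(D_\mu)\cong T_\mu$ for $j=i$. Thus $\Hom_A(\hD_\lambda,D_\mu)$ is zero for $\mu\ne\lambda$, and it has the dimension of $\End_A(D_\lambda)$ for $\mu=\lambda$. So $\hD_\lambda$ has head $D_\lambda$.

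By Lemma~\ref{lemma UF}(a), its quotient $\Delta_\lambda$ satisfies $e_i'\Delta_\lambda\cong T_\lambda$. Hence $\Delta_\lambda$ has head $D_\lambda$, and $e_i'$ annihilates $\Rad(\Delta_\lambda)$. So does $J_{i-1}$, which proves the claim about levels. The last assertion holds because $kL_i\otimes_{A_i}-$ is exact.

\smallskip
(c)\, Write $P_\lambda=Af$ with a primitive idempotent $f$. By Lemma~\ref{lemma UF}(a),
\begin{equation}\label{eqn layer}
J_jf/J_{j-1}f\cong kL_j\otimes_{A_j}(kR_j)f\qquad(1\le j\le n)\,.
\end{equation}
The $A_j$-module $(kR_j)f$ is projective, so (\ref{eqn layer}) is a direct sum of modules $\hD_\mu$ of level $j$. Here $Q_\mu$ is a summand of $(kR_j)f$ if and only if $T_\mu^*\otimes_{A_j}(kR_j)f=\Delta'_\mu f$ is non-zero, that is, if and only if $[\nabla_\mu:D_\lambda]\ne0$. Since $J_iD_\lambda\ne0=J_{i-1}D_\lambda$, we have $J_if=Af\ne J_{i-1}f$. So the top factor is the one with $j=i$. It has head $D_\lambda$, and hence it is isomorphic to $\hD_\lambda$.
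\end{proof}

\begin{lemma}\label{lemma key}
Let $\lambda$ and $\mu$ have levels $i$ and $j$.

\smallskip
{\rm (a)}\, If $j<i$ and $\lambda\to\mu$, then $D_\lambda$ is a composition factor of $\Delta_\mu$ or of $\nabla_\mu$.

\smallskip
{\rm (b)}\, If $D_\lambda$ is a composition factor of $\Delta_\mu$ or of $\nabla_\mu$, then $\lambda\preceq\mu$.
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lemma standard}(a),(b) and their versions for right modules.

In (b) we have $i\ge j$, and $i=j$ implies $\lambda=\mu$. We use induction on $i-j$, treating $A$ and its opposite algebra together. So let $i>j$. By symmetry we may suppose that $D_\lambda$ is a composition factor of $\Rad(\Delta_\mu)$. Choose a non-zero homomorphism $P_\lambda\to\Rad(\Delta_\mu)$. Consider the smallest term of the filtration in Lemma~\ref{lemma standard}(c) on which it does not vanish. This yields a non-zero homomorphism
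$$\hD_\nu\to\Rad(\Delta_\mu)\,,$$
where $\hD_\nu$ is a factor of the filtration. Let $h$ be the level of $\nu$. Since $D_\nu$ is a composition factor of $\Rad(\Delta_\mu)$, we have $h>j$. By Lemma~\ref{lemma standard}(a), $T_\nu$ is a composition factor of $\Sing_h(\Delta_\mu)$. Thus $\nu\to\mu$.

If $\nu=\lambda$, we are done. Otherwise $h<i$ and $[\nabla_\nu:D_\lambda]\ne0$. As $i-h<i-j$, induction gives $\lambda\preceq\nu$, and hence $\lambda\preceq\mu$.
\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm main}:}\;
We prove the four parts in the order (a), (d), (c), (b).

\smallskip
(a)\, The elements of $\Rad(A_i)$ are nilpotent. By \ref{noth facts}(c), they are sums of commutators in $A$. So the form $\tau$ of Lemma~\ref{lemma trace} vanishes on $\Rad(A_i)$. A symmetrizing form vanishes on no non-zero ideal, and hence $\Rad(A_i)=0$.

\smallskip
(d)\, By Lemma~\ref{lemma standard}(b), a composition factor $D_\mu$ of $\hD_\lambda$ occurs in some $\Delta_\nu$ with $T_\nu$ in the block of $T_\lambda$. Then $\mu\preceq\nu\to\lambda$, by Lemma~\ref{lemma key}(b). This is condition \ref{defi strat}(i). The labels $\mu$ in Lemma~\ref{lemma standard}(c) satisfy $\lambda\preceq\mu$, again by Lemma~\ref{lemma key}(b). They do not satisfy $\mu\preceq\lambda$, since the level never increases along $\to$. This is condition \ref{defi strat}(ii).

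Now let $A$ be standardly stratified with respect to a preorder $\le'$, with standard modules $\hD_\lambda$. Suppose that $\lambda\to\mu$, with levels $i$ and $j$. We must show that $\lambda\le'\mu$.

Let first $i=j$. If $\nu$ and $\rho$ have level $i$ and $[Q_\rho:T_\nu]\ne0$, then $[\hD_\rho:D_\nu]\ne0$, so $\nu\le'\rho$. Since $A_i$ is a symmetric algebra, we then also have $[Q_\nu:T_\rho]\ne0$, and so $\rho\le'\nu$. Hence any two labels in one block of $A_i$ are related by $\le'$ in both directions.

Let now $j<i$. If $[\Delta_\mu:D_\lambda]\ne0$, then $\lambda\le'\mu$ by \ref{defi strat}(i). Otherwise Lemma~\ref{lemma key}(a) gives $\Hom_A(P_\lambda,\nabla_\mu)\ne0$. By \ref{defi strat}(ii), there is then a non-zero homomorphism $\hD_\nu\to\nabla_\mu$ for some $\nu$ with $\lambda\le'\nu$. Its image has head $D_\nu$ and socle $D_\mu$. So $D_\nu$ occurs in $\nabla_\mu$, and $D_\mu$ occurs in $\hD_\nu$. By Lemma~\ref{lemma standard}(b), the level of $\nu$ is both at least $j$ and at most $j$. But $D_\mu$ is the only composition factor of $\nabla_\mu$ of level $j$. Hence $\nu=\mu$.

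\smallskip
(c)\, The hypotheses of (d) hold, and $\hD_\lambda=\Delta_\lambda$ has $D_\lambda$ as a composition factor exactly once. So $A$ is quasi-hereditary with respect to $\preceq$. The conditions in Definition~\ref{defi strat} pass to every partial order refining $\preceq$. The converse is contained in (d).

\smallskip
(b)\, The two conditions are sufficient by the proof of (c), since $\le$ refines $\preceq$. Conversely, let $A$ be quasi-hereditary with respect to $\le$. The $A_i$ are semisimple by (a). Fix $i$, set $\bar A:=A/J_{i-1}$, and let $e$ be the image of $e_i'$ in $\bar A$. The ideal $J_i$ annihilates precisely the simple modules of level greater than $i$. So \ref{noth facts}(a) applies to $J_i/J_{i-1}=\bar Ae\bar A$.

In particular, $e\bar Ae$ is semisimple. Its simple modules are the $eD_\lambda$ with $\lambda$ of level $i$, and they are annihilated by the non-units of $e_i\circ S\circ e_i$. These non-units therefore vanish in $\bar A$, and $e\bar Ae=A_i$. Consequently, the multiplication map
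\begin{equation}\label{eqn mult}
kL_i\otimes_{A_i}kR_i\to A/J_{i-1}
\end{equation}
is injective. Regard $kL_i$ and $kR_i$ as subspaces of $A$. Multiplication in $A$ is an $A_i$-balanced map $kL_i\times kR_i\to A$ that is non-zero on every pair $(l,r)\in L_i\times R_i$. Thus $l\otimes r\ne0$. Moreover, the tensor product is graded by the $\Gamma_i$-orbits on $L_i\times R_i$, so elements $l\otimes r$ from different orbits are linearly independent. The injectivity of (\ref{eqn mult}) now gives both conditions of Definition~\ref{defi UF}.
\end{proof}

\begin{corollary}\label{cor split}
If $\catC$ has unique factorizations, for instance if $\catC$ is split, then the following are equivalent: $A$ has finite global dimension; $A$ is quasi-hereditary with respect to some order; $A$ is quasi-hereditary with respect to $\preceq$; all $A_i$ are semisimple.
\end{corollary}

\begin{remark}\label{rem essential}
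(a)\, Under the conditions of Theorem~\ref{thm main}(b), Lemma~\ref{lemma key} says that $\preceq$ is generated by the pairs $(\lambda,\mu)$ with $[\Delta_\mu:D_\lambda]\ne0$ or $[\nabla_\mu:D_\lambda]\ne0$. So $\preceq$ is the essential order of \cite{C,FKR}. The use of blocks in Definition~\ref{defi order}(ii) has a precedent, for diagram algebras, in \cite{CZ}.

\smallskip
(b)\, If $k$ is perfect of characteristic $p$, then $A_i$ is semisimple only if $p$ does not divide $|\Gamma_i|$. Indeed, semisimplicity passes to the twisted group algebra of a Sylow $p$-subgroup, and on such a subgroup $\alpha$ is a coboundary. So, over perfect fields, the hypothesis on the group orders in \cite[Theorem~4.3]{BD} is necessary for every finite category and every order.
\end{remark}

\section{Comparison with the Relation $\sqsubseteq$}\label{sec compare}

Suppose that $\catC$ is split and that all $|\Gamma_i|$ are invertible in $k$. Let $f_\lambda\in A_i$ be the block idempotent of $T_\lambda$, and let $\lambda$ and $\mu$ have levels $i>j$. By \cite[Propositions~5.1 and~5.2]{BD}, the order $\unlhd$ is generated by the relation
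\begin{equation}\label{eqn BD}
\lambda\sqsubset\mu\;\Leftrightarrow\; f_\lambda\cdot kL_j\cdot f_\mu\ne0\ \text{ or }\ f_\mu\cdot kR_j\cdot f_\lambda\ne0\,.
\end{equation}
The further requirement $e_j\in S\circ e_i\circ S$ made in \cite{BD} follows from the right-hand side, since $L_j$ and $R_j$ lie in the $\scrJ$-class of $e_j$.

\begin{proposition}\label{prop compare}
In this situation, let $U_i$ be the set of non-units of $e_i\circ S\circ e_i$, and set
$$X_{ij}:=\{x\in e_i'\cdot kL_j\mid U_i\cdot x=0\},\qquad Y_{ji}:=\{y\in kR_j\cdot e_i'\mid y\cdot U_i=0\}\,.$$
Then $\lambda\to\mu$ if and only if $f_\lambda X_{ij}f_\mu\ne0$ or $f_\mu Y_{ji}f_\lambda\ne0$. In particular, $\unlhd$ refines $\preceq$, and Theorem~\ref{thm main}{\rm (c)} contains {\rm\cite[Theorem~4.3]{BD}}.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma UF}, $U_i\subseteq S_{<i}$. If $t\in S_{<i}\circ e_i$ and $t=t\circ v\circ t$, then $t=t\circ u$ with $u:=e_i\circ v\circ t\in U_i$. Hence $J_{i-1}e_i'=A\cdot kU_i$. This shows that $\Delta_\lambda\cong Ae_i'\otimes_{e_i'Ae_i'}T_\lambda$ is the standard module of \cite{BD}. It also shows that $X_{ij}=\Sing_i(kL_j)$. Now $kL_j\cdot f_\mu$ is a non-zero direct sum of copies of $\Delta_\mu$, and $\Sing_i(kL_j\cdot f_\mu)=X_{ij}f_\mu$. The argument for $Y_{ji}$ is symmetric. The last assertion follows by comparison with (\ref{eqn BD}).
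\end{proof}

The first of the next two examples shows how far apart $\unlhd$ and $\preceq$ can be. It also shows that being split puts no restriction on the decomposition numbers.

\begin{example}\label{expl posets}
Choose integers $a_{ji},b_{ji}\ge0$ for $1\le j<i\le n$. A {\it chain} from $j$ to $x$ is a sequence $j=i_0<i_1<\cdots<i_m=x$ with $m\ge0$. An {\it $a$-chain} is a chain which, if $m\ge1$, carries a label in $\{0,\ldots,a_{ji_1}\}$. We define {\it $b$-chains} in the same way.

Let $\catC$ have objects $1,\ldots,n$. The morphisms $y\to x$ are a zero morphism and the pairs $(p,q)$, where $p$ is an $a$-chain from some $j$ to $x$ and $q$ is a $b$-chain from the same $j$ to $y$. Write $zq$ for a chain $z$ of positive length followed by $q$. Comparing chains without their labels, we set
$$(p,q)\circ(p',q'):=\begin{cases}(p,q')&\text{if } q=p',\\ (zp,q')&\text{if } p'=zq,\\ (p,zq')&\text{if } q=zp',\\ 0&\text{otherwise.}\end{cases}$$
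Here $zp$ receives the label of $p'$, and $zq'$ that of $q$. Without labels this is the multiplication of a graph inverse semigroup. A non-zero product, however it is bracketed, starts at the least starting point $j$ of its factors. It takes its left label from the leftmost factor starting at $j$, and its right label from the rightmost one. So the composition is associative. The category $\catC$ is split, since $(p,q)\circ(q,p)\circ(p,q)=(p,q)$ for any labels on the middle factor.

Let $\alpha=1$. The $\scrJ$-classes form a chain. They are represented by a zero endomorphism $e_0$ and the identities $e_1,\ldots,e_n$, and all $\Gamma_j$ are trivial. So $\Lambda=\{0,\ldots,n\}$, and by (\ref{eqn BD}) the order $\unlhd$ is total.

The zero morphisms span a block that is a matrix algebra. For $j\ge1$, the module $\Delta_j$ has the $a$-chains from $j$ as a basis. Forgetting labels maps it onto a module spanned by the unlabelled chains from $j$. This quotient is $D_j$, because the morphisms starting at $j$ act on it as all matrix units. Fix $i>j$ and $1\le c\le a_{ji}$. For each chain beginning with the step $j<i$, form the difference of its copies with labels $c$ and $0$. These differences span a submodule isomorphic to $D_i$, and the kernel of $\Delta_j\to D_j$ is the direct sum of these submodules. Thus, using symmetry,
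$$[\Delta_j:D_i]=a_{ji}\quad\text{and}\quad[\nabla_j:D_i]=b_{ji}\qquad(1\le j<i\le n)\,.$$
By Remark~\ref{rem essential}(a), every finite poset arises as $(\{1,\ldots,n\},\preceq)$.
\end{example}

One might hope that, for every finite category, quasi-heredity with respect to {\it some} order is equivalent to the semisimplicity of the $A_i$ together with a condition on $\catC$ alone. This is false.

\begin{example}\label{expl field}
Let $p$ be a prime and $m:=p+1$. Let $M$ be the $m\times m$ matrix with zeros on the diagonal and ones elsewhere, so that $\det M=\pm p$. Let $\catC$ be the category with zero morphisms that has objects $X,Y$, generators $s_0,\ldots,s_m\colon X\to Y$ and $t_0,\ldots,t_m\colon Y\to X$, and relations
$$t_b\circ s_a=M_{ba}\cdot\mathrm{id}_X,\quad t_0\circ s_a=0=t_b\circ s_0\quad(1\le a,b\le m),\qquad s_0\circ t_0=0\,.$$
The endomorphisms of $X$ are $\mathrm{id}_X$, $t_0\circ s_0$ and $0$. So $\catC$ is finite, and every endomorphism $u$ satisfies $u^3=u^4$. In particular, all $\Gamma_i$ are trivial.

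We have $k\catC\cong\mathrm{Mat}_2(k)\times B(M)$, where $B(M)$ is the path algebra modulo the above relations. A linear change of generators brings $M$ to the form $\mathrm{diag}(1,\ldots,1,0,\ldots,0)$. In a representation, each entry $1$ splits off a copy of the space at $X$ from the space at $Y$. Hence $B(M)$ is Morita equivalent to $B(O)$, where $O$ is the zero matrix whose size is the corank of $M$ over $k$.

If $\mathrm{char}(k)\ne p$, then $B(O)$ has two arrows $s_0,t_0$ and the single relation $s_0t_0=0$. It is quasi-hereditary, with heredity ideal generated by $\mathrm{id}_Y$. If $\mathrm{char}(k)=p$, then $B(O)$ has non-zero nilpotent cycles $t_0s_0$ and $s_1t_1$ at its two vertices, so it has no heredity ideal. Thus $k\catC$ is quasi-hereditary if and only if $\mathrm{char}(k)\ne p$.
\end{example}

\section{Duality and Condensation}

In this section we assume the conditions of Theorem~\ref{thm main}(b). We call $A$ {\it balanced} if $[\Delta_\mu:D_\lambda]=[\nabla_\mu:D_\lambda]$ for all $\lambda,\mu\in\Lambda$. As in \cite[Corollary~6.7]{BD}, the next lemma rests on the self-duality of permutation modules.

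\begin{lemma}\label{lemma balanced}
Let $s\mapsto s^\circ$ be an involutive contravariant functor on $\catC$ with $\gamma^\circ=\gamma^{-1}$ for all $i$ and all $\gamma\in\Gamma_i$. Suppose that there are $c_i\in k^\times$ with $\alpha(\gamma,s)=c_i=\alpha(t,\gamma)$ for all $\gamma\in\Gamma_i$, $s\in e_i\circ S$ and $t\in S\circ e_i$. Then $A$ is balanced.
\end{lemma}

\begin{proof}
We identify $k\Gamma_i$ with $A_i$ via $\gamma\mapsto c_i^{-1}\gamma$. Then $X:=e_i'\cdot kL_j$ and $Y:=kR_j\cdot e_i'$ are permutation bimodules, with bases $(e_i\circ S\circ e_j)\smallsetminus S_{<j}$ and $(e_j\circ S\circ e_i)\smallsetminus S_{<j}$. The map $s\mapsto s^\circ$ is a bijection between these bases, and $(\gamma\circ s\circ\delta)^\circ=\delta^{-1}\circ s^\circ\circ\gamma^{-1}$. Hence $X\cong Y^*$ as bimodules. Since $A_j$ is a semisimple group algebra, we obtain, for $\mu$ of level $j$,
$$e_i'\nabla_\mu\cong\Hom_{A_j}(Y,T_\mu)\cong Y^*\otimes_{A_j}T_\mu\cong X\otimes_{A_j}T_\mu\cong e_i'\Delta_\mu$$
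as $A_i$-modules. By \ref{noth simples}, the matrix of the multiplicities $[e_i'D_\nu:T_{(i,r)}]$ is unitriangular. So the $A_i$-modules $e_i'M$, $1\le i\le n$, determine the composition factors of an $A$-module $M$.
\end{proof}

\begin{theorem}\label{thm condense}
Let $A$ be balanced, let $\eps\in A$ be an idempotent, and set $\Phi:=\{\lambda\in\Lambda\mid\eps D_\lambda\ne0\}$. The following are equivalent:

\smallskip
{\rm (i)}\, $\Phi$ is closed from above with respect to $\preceq$;

\smallskip
{\rm (ii)}\, $\eps\Delta_\mu=0$ for all $\mu\notin\Phi$;

\smallskip
{\rm (iii)}\, $\eps A\eps$ is quasi-hereditary with respect to some order;

\smallskip
{\rm (iv)}\, $\eps A\eps$ has finite global dimension;

\smallskip
{\rm (v)}\, the Cartan matrix of $\eps A\eps$ has determinant $1$.

\smallskip\noindent
Moreover, the partial orders with respect to which $A$ is quasi-hereditary are precisely the refinements of $\preceq$.
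\end{theorem}

\begin{proof}
Set $m_{\mu\lambda}:=[\Delta_\mu:D_\lambda]$ and $d_\lambda:=\dim_k\End_A(D_\lambda)$. Condition (ii) says that $m_{\mu\lambda}=0$ whenever $\lambda\in\Phi$ and $\mu\notin\Phi$. As $A$ is balanced, this is equivalent to (i), by Remark~\ref{rem essential}(a). By Theorem~\ref{thm main}(c) and \ref{noth facts}, (i) implies (iii), and (iii) implies (iv). Also, (iv) implies that the Cartan matrix $C$ of $\eps A\eps$ has determinant $\pm1$. So it suffices to show that $\det C\ge1$, with equality if and only if (ii) holds.

Let $P_\nu=Af$. In the filtration (\ref{eqn layer}), the multiplicity of $\Delta_\mu$ is that of $T_\mu$ in $(kR_j)f$. It equals $\dim_k(\Delta'_\mu f)/d_\mu=m_{\mu\nu}d_\nu/d_\mu$. Hence the entries of $C$ are
$$[P_\nu:D_\lambda]=\sum_{\mu\in\Lambda}m_{\mu\lambda}\,d_\mu^{-1}\,m_{\mu\nu}\,d_\nu\qquad(\lambda,\nu\in\Phi)\,.$$
Thus $C=(C_1+C_2)E$, where $E:=\mathrm{diag}(d_\nu)_{\nu\in\Phi}$, and where $C_1$ and $C_2$ are the sums of the real matrices $(m_{\mu\lambda}d_\mu^{-1}m_{\mu\nu})_{\lambda,\nu\in\Phi}$ over $\mu\in\Phi$ and over $\mu\notin\Phi$, respectively. The matrix $(m_{\mu\lambda})_{\mu,\lambda\in\Phi}$ is unitriangular. So $C_1$ is positive definite, with determinant $(\det E)^{-1}$. The matrix $C_2$ is positive semidefinite, and it is zero if and only if (ii) holds. Therefore
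$$\det C=\det\bigl(1+C_1^{-1/2}C_2C_1^{-1/2}\bigr)\ge1\,,$$
with equality if and only if (ii) holds.

Finally, let $A$ be quasi-hereditary with respect to $\le'$, with any standard modules. Given $\lambda$, choose $\eps$ such that $\Phi=\{\mu\mid\lambda\le'\mu\}$. Then (iii) holds by \ref{noth facts}(b), and hence so does (i). So $\lambda\preceq\mu$ implies $\lambda\le'\mu$. The converse is Theorem~\ref{thm main}(c).
\end{proof}

\begin{remark}
The determinant estimate follows an idea that K\"onig and Xi \cite{KX} used for cellular algebras. The last assertion of the theorem parallels Coulembier's uniqueness theorem \cite[Theorem~2.1.1]{C} for algebras with a simple-preserving duality. Idempotents whose support is closed from above in the essential order are studied by Conde and K\"ulshammer in \cite{CK}.
\end{remark}

\section{Application I: Double Burnside Algebras}\label{sec burnside}

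In this section $k$ has characteristic $0$, and $G$ is a finite group.

\begin{notation}\label{nota burnside}
(a)\, We use the category $\catC$ of \cite[7.1]{BD}. Its objects represent the isomorphism classes of subquotients of $G$, and $G$ is one of them. The morphisms $Y\to X$ are the subgroups $L\le X\times Y$, composed as relations. We write $p_2(L)$ for the projection of $L$ to $Y$, we set $k_2(L):=\{y\mid(1,y)\in L\}$, and we define $k_1(L)$ similarly. The cocycle is
$$\kappa(L,M):=|k_2(L)\cap k_1(M)|/|Y|\qquad(L\le X\times Y,\ M\le Y\times Z)\,.$$
The category $\catC$ is split. By \cite[Proposition~7.3]{BD}, the $e_i$ are the identities $e_H$ of the objects $H$, and the maximal subgroups are the groups $\Aut(H)$. So the labels are the pairs $(H,V)$, with $V$ a simple $k\Aut(H)$-module. Lemma~\ref{lemma balanced} applies, with $L^\circ$ the opposite relation and with the constants $|H|^{-1}$. Thus $A:=k_\kappa\catC$ is balanced.

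\smallskip
(b)\, Let $\eps_G:=\sum_{g\in G}\{(gxg^{-1},x)\mid x\in G\}\in A$. This is an idempotent, and $\eps_GA\eps_G\cong kB(G,G)$ by \cite{BD1}. If $\Inn(H)$ acts trivially on $V$, then $\eps_GD_{(H,V)}$ is the value $S_{H,V}(G)$ of the simple biset functor labelled by $(H,V)$; see \cite[Remark~7.8(b)]{BD}.

\smallskip
(c)\, A {\it section} of $G$ is a pair $(P,K)$ with $P\le G$ and $K$ normal in $P$. Let $\Aut_G(P/K)$ be the image of $N_G(P)\cap N_G(K)$ in $\Aut(P/K)$. If $e_i=e_H$, then the elements of $L_i$ with target $G$ are the graphs $l_\varphi:=\{(x,\varphi(x))\mid x\in P\}$ of the epimorphisms $\varphi\colon P\to H$ with $P\le G$. On their span, $\eps_G$ acts by averaging over $G$-conjugates. The group $\Aut(H)$ permutes the $l_\varphi$ freely, and its orbits correspond to the sections with $P/K\cong H$. Hence
\begin{equation}\label{eqn fixed}
\eps_G\Delta_{(H,V)}\cong\bigoplus_{(P,K)}V^{\Aut_G(P/K)}\,,
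\end{equation}
where $(P,K)$ runs through these sections up to $G$-conjugacy.
\end{notation}

\begin{theorem}\label{thm burnside}
The following are equivalent:

\smallskip
{\rm (i)}\, $kB(G,G)$ is quasi-hereditary;

\smallskip
{\rm (ii)}\, $kB(G,G)$ has finite global dimension;

\smallskip
{\rm (iii)}\, the Cartan matrix of $kB(G,G)$ has determinant $1$;

\smallskip
{\rm (iv)}\, $S_{P/K,V}(G)\ne0$ for every section $(P,K)$ of $G$ and every simple $k\Out(P/K)$-module $V$ with $V^{\Aut_G(P/K)}\ne0$.
\end{theorem}

\begin{proof}
Each group $\Aut_G(P/K)$ contains the inner automorphisms. So (\ref{eqn fixed}) vanishes unless $\Inn(H)$ acts trivially on the simple module $V$. Thus (iv) is condition (ii) of Theorem~\ref{thm condense} for $\eps=\eps_G$.
\end{proof}

To test condition (iv) we use two known facts about simple biset functors. For (a) compare \cite{BST}, and for (b) compare \cite[Chapter~7]{Bo}. We include proofs in the present language.

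\begin{lemma}\label{lemma values}
Let $(P,K)$ be a section of $G$, and let $H\cong P/K$.

\smallskip
{\rm (a)}\, If $K$ lies in the Frattini subgroup of $P$ and $V^{\Aut_G(P/K)}\ne0$, then $S_{H,V}(G)\ne0$.

\smallskip
{\rm (b)}\, Let $k=\mathbb{C}$, let $H$ be cyclic of order $m$, and let $\psi$ be a primitive character of $\Aut(H)=(\ZZ/m)^\times$. Suppose that there is an integer $u$ prime to $|G|$ such that $\psi(u)\ne1$ and such that $g^u$ is conjugate to $g$ for all $g\in G$. Then $S_{H,\psi}(G)=0$.
\end{lemma}

\begin{proof}
(a)\, Let $\varphi\colon P\to H$ be an epimorphism with kernel $K$, let $v\ne0$ be a fixed vector, and set $x:=\eps_G\cdot(l_\varphi\otimes v)\in\Delta_{(H,V)}$. Let $\varphi'\colon P'\to H$ be the conjugate of $\varphi$ by $g\in G$. Then $l_\varphi^\circ\circ l_{\varphi'}=\{(\varphi(y),\varphi'(y))\mid y\in P\cap P'\}$. If this is the graph of an automorphism, then $(P\cap P')K=P$. This forces $P'=P$, and then $\ker\varphi'=K$.

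So only the elements $g\in N_G(P)\cap N_G(K)$ contribute to $l_\varphi^\circ\cdot x\in e_H'\Delta_{(H,V)}\cong V$. Each of them contributes a positive rational multiple of $v$, and hence $l_\varphi^\circ\cdot x\ne0$. Since $e_H'$ annihilates $\Rad(\Delta_{(H,V)})$, the element $x$ does not lie in this radical. Thus $\eps_GD_{(H,V)}\ne0$.

\smallskip
(b)\, Let $F:=\bigoplus_XkX$, where $X$ runs through the objects of $\catC$. Let $L\le X\times Y$ send $y\in Y$ to $|Y|^{-1}\sum_{(x,y)\in L}x$, and let it annihilate the other summands. For $(x,z)\in L\circ M$, there are exactly $|k_2(L)\cap k_1(M)|$ elements $y$ with $(x,y)\in L$ and $(y,z)\in M$. So $F$ is an $A$-module.

Write $H=\langle c\rangle$, and set $v:=\sum_{a\in(\ZZ/m)^\times}\psi(a)^{-1}c^a\in kH$. The group $\Aut(H)$ acts on $v$ through $\psi$. A non-unit $L\le H\times H$ satisfies $p_2(L)\ne H$ or $k_2(L)\ne1$. In the first case $L$ annihilates all generators of $H$. In the second case its action factors through $k[H/k_2(L)]$, where $v$ has image zero because $\psi$ is primitive. Hence $Av$ is a non-zero quotient of $\Delta_{(H,\psi)}$, and it suffices to show that $\eps_GAv=0$.

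The space $e_G'Av\subseteq kG$ is spanned by the elements $l_\varphi\cdot v$. Viewed as functions on $G$, these satisfy $f(g^u)=\psi(u)^{-1}f(g)$. So $\eps_GAv$ consists of class functions with this property, and by hypothesis such functions vanish.
\end{proof}

\begin{corollary}\label{cor groups}
{\rm (a)}\, If all Sylow subgroups of $G$ are cyclic, then $kB(G,G)$ is quasi-hereditary.

\smallskip
{\rm (b)}\, The algebra $kB(G,G)$ has infinite global dimension if $G$ is one of the following groups:

\smallskip
\quad{\rm (i)}\, a Sylow $p$-subgroup of $\mathfrak{S}_{p^a}$, where $a\ge3$ if $p$ is odd and $a\ge4$ if $p=2$;

\smallskip
\quad{\rm (ii)}\, the supersolvable group $\mathbb{F}_3^2\rtimes D_8$ of order $72$, where a rotation $r$ of order $4$ acts as $-1$ and a reflection acts as $\mathrm{diag}(1,-1)$;

\smallskip
\quad{\rm (iii)}\, $\PSL_2(q)$ with $q\ge4$;

\smallskip
\quad{\rm (iv)}\, $\mathfrak{S}_n$ or $\mathfrak{A}_n$ with $n\ge5$.
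\end{corollary}

\begin{proof}
(a)\, We have $G=M\rtimes C$, with cyclic groups $M$ and $C$ of coprime orders. Given a section $(P,K)$, choose $P_0\le P$ minimal with $P_0K=P$. Then $K_0:=P_0\cap K$ lies in the Frattini subgroup of $P_0$, and $P_0/K_0\cong P/K$. By Hall's theorem we may choose $C$ such that $Q=(Q\cap M)(Q\cap C)$ for $Q=P_0$ and $Q=P$. The same then holds for the normal subgroup $Q=K$ of $P$. So $C$ normalizes $P_0$, $P$ and $K$.

By the Frattini argument,
$$N_G(P_0)\subseteq P_0\cdot N_G(P_0\cap C)=P_0\cdot C_M(P_0\cap C)\cdot C\,,$$
and $C_M(P_0\cap C)$ centralizes $P_0$. Therefore $\Aut_G(P_0/K_0)$ is induced by $P_0C$, and so it is contained in $\Aut_G(P/K)$. Now Lemma~\ref{lemma values}(a) gives condition (iv) of Theorem~\ref{thm burnside}.

\smallskip
(b)\, In characteristic $0$, the global dimension does not change under field extensions. So we may take $k=\mathbb{C}$. It suffices to find a section with $P/K$ cyclic of order $m$ and $\Aut_G(P/K)=1$, together with $\psi$ and $u$ as in Lemma~\ref{lemma values}(b). Note that $\Aut_G(P/K)=1$ holds if $N_G(P)=P$. It also holds if $K$ is cyclic and $C_P(K)=K$, since then $P/K$ embeds equivariantly into the abelian group $\Aut(K)$.

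\smallskip
(i)\, We may suppose that $G$ contains the affine group $P=(\ZZ/p^a)\rtimes C_{p^2}$, where $C_{p^2}\le(\ZZ/p^a)^\times$. Take $K=\ZZ/p^a$, any primitive $\psi$ modulo $p^2$, and $u=1+p$. The group $G$ is an iterated wreath product of groups of order $p$. So it remains to see that the conjugacy of $g^u$ and $g$ passes from a $p$-group $W$ to $W\wr C_p$. This is clear for $g$ in the base group. The class of any other element $g$ is determined by its image in $C_p$ and by the $W$-class of a coordinate of $g^p$. Neither changes when $g$ is replaced by $g^u$.

\smallskip
(ii)\, Take $K=\langle(1,1)\rangle$ and $P=K\langle r\rangle$. The group $N_G(K)=\mathbb{F}_3^2\langle r\rangle$ has a cyclic quotient onto which $P/K$ maps isomorphically. Hence $\Aut_G(P/K)=1$. Every element of $G$ has order $4$ or order dividing $6$, and those of order $4$ are inverted in a Sylow $2$-subgroup. So we can take $m=4$, $\psi\ne1$ and $u=7$.

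\smallskip
(iii)\, As $\PSL_2(5)\cong\PSL_2(4)$, we may suppose that $q\ne5$. Let $q$ be a power of $p$. A Borel subgroup $P$ is self-normalizing and has a cyclic quotient of order $(q-1)/\gcd(2,q-1)\ge3$. So we can take $m$ to be $4$ or an odd prime, and $\psi$ with $\psi(-1)=-1$. Every element of $G$ is a $p$-element, or a $p'$-element conjugate to its inverse. Take $u\equiv1$ modulo the $p$-part of $|G|$ and $u\equiv-1$ modulo the $p'$-part.

\smallskip
(iv)\, The groups $\mathfrak{A}_5$ and $\mathfrak{A}_6$ are covered by (iii). The others contain a Frobenius group $P=C_5\rtimes C_4$. Take $K=C_5$, $m=4$ and $\psi\ne1$. Let $u\equiv-1$ modulo the $2$-part of $|G|$ and $u\equiv1$ modulo the odd part. If $g$ has odd order, then $g^u=g$. If $g$ has even order, then its class is determined by its cycle type, also in $\mathfrak{A}_n$.
\end{proof}

\section{Application II: Brauer Algebras}\label{sec brauer}

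Let $k=\mathbb{C}$ and $\delta\in\ZZ\smallsetminus\{0\}$. The Brauer algebra $B_n(\delta)$ is a twisted algebra of a split category with one object, and $\Lambda$ is the set of partitions of $n,n-2,n-4,\ldots$. By \cite[Propositions~8.2 and~8.6(b)]{BD}, Lemma~\ref{lemma balanced} applies. The order $\unlhd$, determined in \cite[Proposition~8.6(c)]{BD}, does not depend on $\delta$. The order $\preceq$ does, and it can be read off from \cite{CDM}, where the blocks of $B_n(\delta)$ are described in terms of contents of boxes.

\begin{proposition}
One has $\lambda\preceq\mu$ if and only if $\mu\subseteq\lambda$ and $D_\lambda$ and $D_\mu$ lie in the same block. Hence $B_n(\delta)$ is quasi-hereditary precisely for the refinements of this order, and $\eps B_n(\delta)\eps$ has finite global dimension if and only if $\{\lambda\mid\eps D_\lambda\ne0\}$ is closed under passing to subpartitions in the same block.
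\end{proposition}

\begin{proof}
By \cite[Proposition~4.2]{CDM}, $[\Delta_\mu:D_\lambda]\ne0$ implies $\mu\subseteq\lambda$. Together with Remark~\ref{rem essential}(a), this gives one implication. Conversely, let $\mu\subsetneq\lambda$ lie in the same block. By \cite[Section~6]{CDM}, there is a partition $\nu$ with $\mu\subseteq\nu\subsetneq\lambda$ and $\Hom(\Delta_\lambda,\Delta_\nu)\ne0$. Then $\lambda\to\nu$ by Lemma~\ref{lemma standard}(a), and $\nu\preceq\mu$ by induction on $|\lambda|-|\mu|$. The remaining assertions follow from Theorem~\ref{thm condense}.
\end{proof}

\end{document}
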